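\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Diophantine problem for lamplighter groups with non-abelian lamps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that systems of equations over $A\wr\mathbb{Z}$ are undecidable for every non-abelian group $A$, and that for finite $A$ systems in one unknown are decidable exactly when $A$ is abelian.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $A$ and $B$ are groups and $N$ is the group of finitely supported functions $B\to A$ under pointwise multiplication. The wreath product $A\wr B$ is $N\rtimes B$, where $(\beta f\beta^{-1})(x)=f(\beta^{-1}x)$. An element $a\in A$ is identified with the function that equals $a$ at $1\in B$ and is trivial elsewhere. We write $[x,y]=xyx^{-1}y^{-1}$ and $x*y=xyx^{-1}$.

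An equation over a group is an equality between two words in unknowns, their inverses, and constants from the group. The \emph{Diophantine problem} asks for an algorithm deciding whether a finite system of equations has a solution. Each undecidability result below uses a fixed finite set of constants, so the groups need not be finitely generated.

\begin{problem}
\label{P:main}
For which groups $A$ is the Diophantine problem decidable in the lamplighter group $A\wr\mathbb{Z}$? For which finite $A$ is it decidable for systems in one unknown?
\end{problem}

Dong \cite{Dong} proved undecidability for $\mathbb{Z}\wr\mathbb{Z}$. Further results on wreath products are due to Catli and Myasnikov \cite{CM}, who record the case $A=\mathbb{Z}/2\mathbb{Z}$ as open. In the other direction, Bartholdi, Dong, Pernak and W\"achter \cite{BDPW} showed that quadratic equations are decidable in wreath products of abelian groups. The work closest to ours is that of Ushakov and Wang \cite{UW}, who proved that a single equation in one unknown is decidable over $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{Z}$.

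Our main result answers the second question of Problem \ref{P:main} completely.

\begin{theorem}
\label{T:dichotomy}
Let $A$ be a finite group. Solvability of finite systems of equations in one unknown over $A\wr\mathbb{Z}$ is decidable if and only if $A$ is abelian.
\end{theorem}

The negative half is a special case of a statement about general $B$.

\begin{theorem}
\label{T:general}
Let $A$ be a finite non-abelian group and let $B$ be a group of infinite exponent. Then solvability of systems in two unknowns over $A\wr B$ is undecidable. If $B$ has an element of infinite order, one unknown suffices.
\end{theorem}

A finitely generated residually finite group of finite exponent is finite, by Zelmanov's solution of the restricted Burnside problem \cite{Zel}. This gives a second classification.

\begin{corollary}
Let $A$ be finite and non-abelian, and let $B$ be finitely generated and residually finite. The Diophantine problem in $A\wr B$ is decidable if and only if $B$ is finite.
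\end{corollary}

For simple lamps, even the problem solved in \cite{UW} becomes undecidable.

\begin{theorem}
\label{T:single}
If $A$ is a finite non-abelian simple group, then solvability of a single equation in one unknown over $A\wr\mathbb{Z}$ is undecidable.
\end{theorem}

When the number of unknowns is not restricted, $A$ need not be finite. A subset of a Cartesian power of a group is \emph{Diophantine} if it is a projection of the solution set of a finite system of equations.

\begin{theorem}
\label{T:all}
Let $A$ be any non-abelian group and let $t\in B$ have infinite order. For every recursively enumerable set $E\subset\mathbb{Z}^k$, the set $\{(t^{n_1},\dots,t^{n_k})\mid (n_1,\dots,n_k)\in E\}$ is Diophantine in $A\wr B$. The Diophantine problem in $A\wr B$ is undecidable.
\end{theorem}

This answers the first question of Problem \ref{P:main} for all non-abelian $A$. We do \emph{not} answer it for non-trivial finite abelian $A$: there we decide only systems in one unknown. Theorem \ref{T:all} has the shortest proof of the four, and we claim no priority for cases of it that can be deduced from \cite{CM}.

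The proofs use several classical ideas: the simulation of a Turing machine by local rules on tiles, Julia Robinson's definition of multiplication through least common multiples \cite{Rob}, and P.~Hall's lemma on generating tuples \cite{Hall}, which we apply in the manner of Lubotzky \cite{Lub}. Laurent polynomials with a parameter and finite automata, which handle the abelian case, were already used in \cite{UW}.

Section $2$ constructs a system in two unknowns that simulates a computation. Section $3$ proves the theorems.

\section{Equations associated to computations}

In this section $A$ is finite and non-abelian. If $Z=f\beta$ with $f\in N$ and $\beta\in B$, then
\begin{equation}
\label{E:conj}
(Z*h)(x)=f(x)\,h(\beta^{-1}x)\,f(x)^{-1}\qquad(h\in N,\ x\in B).
\end{equation}
Thus conjugation by $Z$ moves values from $\beta^{-1}x$ to $x$ and applies an inner automorphism that does not depend on $h$.

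We begin with the problem to be simulated. A \emph{rule} consists of a finite alphabet $\Sigma$, three distinct symbols $\#,\star,\dagger\in\Sigma$, and a map $R:\Sigma^3\to\Sigma$. For $n\ge2$ it determines a sequence by
\[
s_0=s_n=\#,\qquad s_c=\star\quad(0<c<n),\qquad s_c=R(s_{c-n-1},s_{c-n},s_{c-n+1})\quad(c>n).
\]
The rule \emph{halts in width $n$} if $\dagger$ occurs in this sequence.

\begin{lemma}
\label{L:rule}
It is undecidable whether a given rule halts in some width.
\end{lemma}
\begin{proof}
Take a Turing machine started on a blank one-way infinite tape, which never leaves the left end. Let $\Sigma$ consist of the tape letters, the pairs (state, tape letter), and $\#,\star,\dagger$. Put $R(\alpha,\#,\gamma)=\#$. Then the symbols $s_{jn}=\#$ cut the sequence into rows of length $n-1$, and each row is computed from the preceding one.

Let $R(\#,\star,\gamma)$ be the pair (initial state, blank), and let $R(\star,\star,\gamma)$ be blank. On other triples let $R$ be the local transition rule of the machine, with two changes: a head moving onto $\#$ disappears, and a cell containing the halting state becomes $\dagger$. The rule halts in width $n$ exactly when the machine halts using at most $n-1$ tape cells.
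\end{proof}

Fix a rule. The \emph{tiles} are the elements of $\Sigma^3$ and three further objects $\sigma,\varphi,\varepsilon$. Each tile has a symbol:
\[
s(\sigma)=s(\varepsilon)=\#,\qquad s(\varphi)=\star,\qquad s(\tau)=R(\tau)\quad(\tau\in\Sigma^3).
\]
A tile is \emph{halting} if its symbol is $\dagger$. The \emph{run of width $n$} is the sequence
\[
\tau_0=\sigma,\quad\tau_c=\varphi\ \ (0<c<n),\quad\tau_n=\varepsilon,\quad\tau_c=(s_{c-n-1},s_{c-n},s_{c-n+1})\ \ (c>n),
\]
stopped at its first halting tile, if there is one. The run of width $\infty$ is $\sigma,\varphi,\varphi,\dots$.

\begin{definition}
A \emph{commuting family} in $A$ is a list of pairs $(a_k,b_k)$ such that $[a_k,b_k]\ne1$ for each $k$, while entries of different pairs commute.
\end{definition}

No pair in such a family lies in the subgroup generated by the preceding pairs, since its entries would then commute. So the length of a commuting family has a maximum $m\ge1$. Enumerate all non-commuting pairs of elements of $A$ as $(a_1,b_1),\dots,(a_\ell,b_\ell)$, in such a way that the first $m$ form a commuting family. A tile will be represented by a copy of this list. By maximality, a pair that commutes with the copy has trivial commutator, and this is how one tile will exclude another.

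A \emph{label} of the tile $\tau$ is a triple $(\tau,k,j)$ with $1\le k\le\ell$ and $j\in\{1,2\}$. We call $k$ its index, and put $\val(\tau,k,1)=a_k$ and $\val(\tau,k,2)=b_k$. Identify the set of all labels with $\{1,\dots,r\}$, and set
\[
M=2r+2,\qquad o(u)=r+1+2^uM\quad(1\le u\le r),\qquad L=2^{r+2}M.
\]
We define the following words in the unknowns $X$ and $T$:
\[
S=T^L,\qquad Y=[X,T],\qquad Y_u=T^{-o(u)}*Y,\qquad C_{\tau,k}=[Y_{(\tau,k,1)},Y_{(\tau,k,2)}].
\]

\begin{definition}
The \emph{forbidden triples} are:
\begin{enumerate}
\item[(a)] $(\tau,\tau',1)$, for any two distinct tiles $\tau,\tau'$;
\item[(b)] $(\sigma,\varepsilon,S)$;
\item[(c)] $(\tau,\tau',S^{-d}X)$, where $d\in\{-1,0,1\}$, $\tau'=(\alpha_{-1},\alpha_0,\alpha_1)\in\Sigma^3$ and $s(\tau)\ne\alpha_d$.
\end{enumerate}
\end{definition}

The system $\mathcal{E}_R(X,T)$ consists of the equations below. Here $k$ runs through $1,\dots,\ell$, and products are taken in any fixed order.
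\begin{gather}
[Y,a_1]=1,\label{E:base}\\
[Y_u\val(u)^{-1},a]=1\qquad\text{for each label $u$ of $\sigma$ and each $a\in A$},\label{E:start}\\
C_{\varepsilon,k}=X*[a_k,b_k],\label{E:end}\\
C_{\varphi,k}C_{\varepsilon,k}=S*(C_{\sigma,k}C_{\varphi,k}),\label{E:fill}\\
\prod_{\tau\in\Sigma^3}C_{\tau,k}=S*\Bigl(C_{\varepsilon,k}\prod_{\tau\in\Sigma^3,\ s(\tau)\ne\dagger}C_{\tau,k}\Bigr),\label{E:flow}\\
[Y_u,Y_{u'}]=1\qquad\text{for labels $u,u'$ of one tile with distinct indices $\le m$},\label{E:inside}\\
[Z*Y_u,Y_{u'}]=1\qquad\text{for $(\tau,\tau',Z)$ forbidden and labels $u$ of $\tau$, $u'$ of $\tau'$}.\label{E:forbid}
\end{gather}
It is computable from the rule, and its constants lie in $A$.

We first show that a solution forces the rule to halt. Let $(X,T)$ be a solution in $A\wr B$, where $B$ is any group, and let $\xi,\theta\in B$ be the images of $X,T$. By \eqref{E:conj}, an element commuting with $a_1\ne1$ has trivial image in $B$. Hence \eqref{E:base} puts $Y$, all $Y_u$ and all $C_{\tau,k}$ in $N$.

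Say that $\tau$ is \emph{present} at $x\in B$ if the tuple $(C_{\tau,k}(x))_k$ is simultaneously conjugate in $A$ to $([a_k,b_k])_k$. Say that $\tau$ is \emph{absent} at $x$ if $C_{\tau,k}(x)=1$ for all $k$. A tile cannot be both, though it may be neither.

\begin{lemma}
\label{L:exclude}
Let $(\tau,\tau',Z)$ be forbidden, and let $\beta$ be the image of $Z$ in $B$. If $\tau$ is present at $y$, then $\tau'$ is absent at $\beta y$.
\end{lemma}
\begin{proof}
By \eqref{E:inside}, the pairs $(Y_{(\tau,k,1)}(y),Y_{(\tau,k,2)}(y))$ with $k\le m$ form a commuting family. By \eqref{E:conj}, so do the values of the corresponding words $Z*Y_u$ at $x=\beta y$. Equation \eqref{E:forbid} says that $Y_{(\tau',k',1)}(x)$ and $Y_{(\tau',k',2)}(x)$ commute with every entry of this family, for every $k'$. If $C_{\tau',k'}(x)$ were non-trivial, we would have a commuting family of length $m+1$.
\end{proof}

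In particular, where one tile is present, all other tiles are absent.

\begin{lemma}
\label{L:sound}
If $\mathcal{E}_R$ has a solution in $A\wr B$, then the rule halts in some width.
\end{lemma}
\begin{proof}
Put $x_c=\theta^{Lc}$ for $c\ge0$. Let $n$ be the least positive integer with $x_n=\xi$, or $\infty$ if there is none. By \eqref{E:start}, for each label $u$ of $\sigma$ the element $Y_u(x_0)$ differs from $\val(u)$ by a central element of $A$. So $\sigma$ is present at $x_0$. By \eqref{E:end}, $\varepsilon$ is present at $\xi$ and absent elsewhere. Lemma \ref{L:exclude}, applied to $(\sigma,\varepsilon,S)$, now gives $n\ge2$.

Let $(\tau_c)$ be the run of width $n$. We prove by induction that $\tau_c$ is present at $x_c$ for every index $c$ of the run. The cases $c=0$ and $c=n$ have been dealt with.

Let $0<c<n$. At $x_{c-1}$, one of $\sigma,\varphi$ is present and the other is absent. At $x_c$, the tile $\varepsilon$ is absent. Evaluating \eqref{E:fill} at $x_c$ and using \eqref{E:conj}, we find that $\varphi$ is present there.

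Let $c>n$. A tile $\tau'=(\alpha_{-1},\alpha_0,\alpha_1)$ other than $\tau_c$ satisfies $\alpha_d\ne s(\tau_{c-n+d})$ for some $d$. Since $0\le c-n+d<c$, the tile $\tau_{c-n+d}$ is present at $x_{c-n+d}$. The image of $S^{-d}X$ is $\theta^{L(n-d)}$, so $\tau'$ is absent at $x_c$ by Lemma \ref{L:exclude}. Hence the left side of \eqref{E:flow} at $x_c$ equals $C_{\tau_c,k}(x_c)$. The tile $\tau_{c-1}$ is either $\varepsilon$ or a non-halting element of $\Sigma^3$, and all other tiles are absent at $x_{c-1}$. So the right side is the conjugate of $C_{\tau_{c-1},k}(x_{c-1})$ by an element independent of $k$. This completes the induction.

Suppose that the run is infinite. Every $x_c$ lies in the union of the supports of the functions $C_{\tau,1}$, which is finite. Thus $x_c=x_0$ for some $c>0$. Both $\sigma$ and $\tau_c\ne\sigma$ are then present at $x_0$, contradicting Lemma \ref{L:exclude}. Therefore $n$ is finite and the rule halts in width $n$.
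\end{proof}

\begin{remark}
\label{R:local}
Suppose that $Y\in N$ is already known. Then each equation is an equality of functions on $B$. The proof that $\tau_c$ is present at $x_c$ uses these equalities only at $x_0,\dots,x_c$. The case $n=1$ is ruled out using only $x_0$ and $x_1$, and the final contradiction uses only $x_0$.
\end{remark}

For the converse, we store the whole run in the lamps of $X$. The offsets $o(u)$ are chosen so that two different words $Y_u$ overlap only where we intend them to.

\begin{lemma}
\label{L:complete}
Suppose that the rule halts in some width. There is an integer $H$ such that, whenever $\theta\in B$ has infinite order or order greater than $H$, the system $\mathcal{E}_R$ has a solution in $A\wr B$ with $T=\theta$.
\end{lemma}
\begin{proof}
First let $B=\langle t\rangle$ be infinite cyclic, and write $h(i)$ for $h(t^i)$. Let $\tau_0,\dots,\tau_q$ be a halting run, of width $n$. For $0\le c\le q$ and each label $v$ of $\tau_c$, put
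\[
f(cL+o(v)+j)=\val(v)\qquad(0\le j<v).
\]
Let $f$ be trivial elsewhere. The intervals just used are disjoint and no two are adjacent. Take $X=ft^{Ln}$ and $T=t$. Then $Y(i)=f(i)f(i-1)^{-1}$ and $Y_u(i)=Y(i+o(u))$. Consequently $Y_u(i)\ne1$ exactly when
\begin{equation}
\label{E:support}
i+o(u)=cL+o(v)+e,\qquad v\text{ a label of }\tau_c,\quad e\in\{0,v\}.
\end{equation}
The value is $\val(v)$ if $e=0$ and $\val(v)^{-1}$ if $e=v$. Note that $e$ is the residue of $i$ modulo $M$, and that $v$ is determined by $u$ and the residue of $i$ modulo $L$. We draw three conclusions.

(i) Modulo $M$, the support of $Y_u$ lies in $[0,r]$ and that of $f$ lies in $[r+1,2r]$. So conjugation by $X$ acts on each $Y_u$, and on each constant from $A$, as the plain translation by $Ln$.

(ii) If $i\equiv i'\pmod L$ and both $Y_u(i)$ and $Y_u(i')$ are non-trivial, then they are equal.

(iii) Let $u\ne u'$ and $i\equiv i'\pmod L$, and suppose that $Y_u(i)\ne1\ne Y_{u'}(i')$. Then $i=cL$ and $i'=c'L$, where $u$ is a label of $\tau_c$ and $u'$ is a label of $\tau_{c'}$. The two values are $\val(u)$ and $\val(u')$.

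Only (iii) needs an argument. Write \eqref{E:support} for both positions, with data $(c,v,e)$ and $(c',v',e')$. Reduction modulo $M$ gives $e=e'$. Reduction modulo $L$ then gives
\[
2^v+2^{u'}\equiv2^{v'}+2^u\pmod{2^{r+2}}.
\]
Both sides lie between $4$ and $2^{r+1}$, so they are equal. Uniqueness of binary expansions and $u\ne u'$ give $v=u$ and $v'=u'$. Finally $e\in\{0,u\}\cap\{0,u'\}$, so $e=0$. This proves (iii).

We check the equations. We have $Y(0)=1$, and $Y_u(0)=\val(u)$ for the labels $u$ of $\sigma$. This gives \eqref{E:base} and \eqref{E:start}. By (iii) and \eqref{E:support}, the function $C_{\tau,k}$ equals $[a_k,b_k]$ at the points $cL$ with $\tau_c=\tau$, and is trivial elsewhere. Together with (i), this gives \eqref{E:end}. Both sides of \eqref{E:fill} equal $[a_k,b_k]$ at $L,2L,\dots,nL$ and are trivial elsewhere. The same holds for \eqref{E:flow}, with the points $(n+1)L,\dots,qL$. Equation \eqref{E:inside} follows from (iii), because the first $m$ pairs form a commuting family.

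In \eqref{E:forbid}, the function $Z*Y_u$ is the translate of $Y_u$ by $jL$, where $j$ is $0$, $1$ or $n-d$ in cases (a), (b) and (c) respectively. If $u=u'$, the equation follows from (ii). If $u\ne u'$ and the two supports met, (iii) would give $\tau_{c-j}=\tau$ and $\tau_c=\tau'$ for some $c$. In each of the three cases this contradicts the definition of the run. So $(X,T)$ is a solution.

Now write each equation as $w=1$, substitute, and move all powers of $t$ to the right. The equation says that a certain product of translates of $f^{\pm1}$ and of constants is trivial. All these translates are supported in one finite interval $I\subset\mathbb{Z}$. If $i\mapsto\theta^i$ is injective on $I$, the same identities hold after transporting the functions to $\langle\theta\rangle$. So we may take $H=|I|$.
\end{proof}

\section{The Diophantine problem}

\begin{proof}[Proof of Theorem \ref{T:general}]
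The group $B$ has an element of infinite order or elements of arbitrarily large order. By Lemmas \ref{L:sound} and \ref{L:complete}, $\mathcal{E}_R(X,T)$ is solvable in $A\wr B$ exactly when the rule halts in some width. If $t\in B$ has infinite order, the same holds for the system $\mathcal{E}_R(X,t)$ in the single unknown $X$. Lemma \ref{L:rule} finishes the proof.
\end{proof}

To merge the equations we use Hall's lemma \cite{Hall}: if $A$ is finite, simple and non-abelian, and $\pi_1,\dots,\pi_j$ are epimorphisms from a group $F$ onto $A$ with distinct kernels, then $(\pi_1,\dots,\pi_j):F\to A^j$ is onto.

\begin{lemma}
\label{L:word}
Let $A$ be finite, simple and non-abelian, and let $1\le\rho\le\nu$. There is a word $\Omega$ in $\nu$ letters such that $\Omega(z_1,\dots,z_\nu)\ne1$ in $A$ exactly when $z_1,\dots,z_\nu$ generate $A$ and $z_1,\dots,z_\rho$ are not all trivial.
\end{lemma}
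\begin{proof}
Let $F$ be free of rank $\nu$. Choose epimorphisms $\pi_1,\dots,\pi_j:F\to A$, one for each possible kernel. Let $K$ be the intersection of the kernels of all non-surjective homomorphisms $F\to A$. The group $F/K$ embeds in a finite product of proper subgroups of $A$, so its composition factors have order less than $|A|$. By Hall's lemma, the image of $K$ in $A^j$ is normal and the quotient is an image of $F/K$. Every non-trivial quotient of $A^j$ has $A$ as a composition factor. Hence $K$ maps onto $A^j$. Choose $\Omega\in K$ with $\pi_i(\Omega)=1$ exactly for those $i$ for which $\pi_i$ kills the first $\rho$ generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:single}]
Write $\mathcal{E}_R(X,t)$ as $w_1=\dots=w_\rho=1$, where $t$ generates $\mathbb{Z}$. Since $\mathbb{Z}$ is abelian, $Y$ and all $w_i$ take values in $N$, whatever $X$ is. Let $w_{\rho+1},\dots,w_\nu$ list the constants $[a_k,b_k]$ and the words $S*C_{\tau,k}$. Consider the equation
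\begin{equation}
\label{E:single}
\Omega(w_1,\dots,w_\nu)=1,
\end{equation}
with $\Omega$ as in Lemma \ref{L:word}. It says precisely that the equations of $\mathcal{E}_R$ hold at every point $x$ at which $w_1(x),\dots,w_\nu(x)$ generate $A$. If the rule halts in some width, \eqref{E:single} is therefore solvable, by Lemma \ref{L:complete}.

Conversely, let $X$ solve \eqref{E:single}. The commutators $[a_k,b_k]$ generate $A$, so the equations of $\mathcal{E}_R$ hold at $x_0$. If a tile $\tau$ is present at $x_{c-1}$, the values $(S*C_{\tau,k})(x_c)$ generate $A$, so the equations hold at $x_c$. By Remark \ref{R:local}, the proof of Lemma \ref{L:sound} goes through, and the rule halts in some width. We conclude by Lemma \ref{L:rule}.
\end{proof}

We turn to abelian lamps. A Laurent polynomial has \emph{size at most $D$} if all its exponents lie in $[-D,D]$. For vectors and matrices the term applies to every entry.

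\begin{lemma}
\label{L:size}
Let $p$ be prime and $k,\rho,D\ge1$. Let $Pf=Q$ be a system of $\rho$ linear equations in finitely many unknowns over $(\mathbb{Z}/p^k\mathbb{Z})[t^{\pm1}]$, with $P$ and $Q$ of size at most $D$. If it has a solution, it has one of size at most $(9\rho)^kD$.
\end{lemma}
\begin{proof}
Let $k=1$. We show that there is a solution of size at most $4\rho D$, and that $\ker P$ is generated by vectors of size at most $4\rho D$. Both claims are clear if $P=0$.

Otherwise choose a non-zero minor $\Delta$ of order equal to the rank of $P$, and call its columns the pivots. For each other column, Cramer's rule gives a vector in $\ker P$ of size at most $\rho D$, with entry $\Delta$ in that column and $0$ in the remaining non-pivot columns. By subtracting multiples of these vectors from any solution, we reduce its non-pivot entries modulo $\Delta$ to size at most $2\rho D$. By Cramer's rule again, $\Delta$ times each pivot entry then has size at most $3\rho D$. So the pivot entries have size at most $4\rho D$. This proves the first claim, and the case $Q=0$ proves the second.

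Let $k>1$. Lift a solution modulo $p$ to a vector $f_0$, and lift generators of the kernel modulo $p$ to the columns of a matrix $G$, all of size at most $4\rho D$. Every solution has the form $f=f_0+Gy+pz$. Such a vector is a solution exactly when
\[
\frac{PG}{p}\,y+Pz\equiv\frac{Q-Pf_0}{p}\pmod{p^{k-1}}.
\]
This is a system of $\rho$ equations of size at most $5\rho D$. Induction gives a solution $f$ of size at most $4\rho D+(9\rho)^{k-1}5\rho D\le(9\rho)^kD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dichotomy}]
For non-abelian $A$ we apply Theorem \ref{T:general}. Let $A$ be abelian, written additively, so that $N=A\otimes\mathbb{Z}[t^{\pm1}]$. Let the unknown have components $f\in N$ and $n\in\mathbb{Z}$. Multiplying out turns a given system into conditions
\begin{equation}
\label{E:linear}
\lambda_\iota n+\mu_\iota=0,\qquad P_\iota(t,t^n)f=Q_\iota(t,t^n)\qquad(1\le\iota\le\rho),
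\end{equation}
with computable $\lambda_\iota,\mu_\iota\in\mathbb{Z}$, $P_\iota\in\mathbb{Z}[t^{\pm1},s^{\pm1}]$ and $Q_\iota\in A\otimes\mathbb{Z}[t^{\pm1},s^{\pm1}]$. Let $D\ge1$ bound the absolute values of all exponents in the $P_\iota$ and $Q_\iota$.

Decompose $A$ into cyclic groups of prime power order and apply Lemma \ref{L:size} to each. We obtain a computable $J$ with the following property: if \eqref{E:linear} is solvable for a given $n$, then it has a solution $f$ of size less than $J\max\{1,|n|\}$. Each individual $n$ can thus be tested by a finite search. This settles the problem unless all $\lambda_\iota$ and $\mu_\iota$ vanish, which we now assume. It remains to decide whether some $n>4D+2$ works, since negative $n$ are treated in the same way after replacing $s$ by $s^{-1}$.

Encode a function $f$ supported in $[-Jn,Jn)$ by the word $z_0z_1\cdots z_{n-1}$ over the finite alphabet $A^{2J}$, where
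\[
z_i=\bigl(f(jn+i)\bigr)_{-J\le j<J}.
\]
Compare the coefficients of $t^{jn+i}$ in \eqref{E:linear}, for $0\le i<n$. Only the values $|j|\le J+D+1$ matter. For $D<i<n-D$, the coefficient on the right is zero, and we get a condition on $z_{i-D},\dots,z_{i+D}$ that depends on neither $i$ nor $n$. The remaining values of $i$ give a condition on the first $2D+1$ and the last $2D+1$ letters, again independent of $n$. The words of length greater than $4D+2$ that satisfy these conditions are therefore accepted by a finite automaton, which we can construct. Whether it accepts any word is decidable.
\end{proof}

Finally we let $A$ be arbitrary. The next lemma produces functions supported on arithmetic progressions.

\begin{lemma}
\label{L:progression}
Let $1\ne a\in A$ and $\beta,\gamma\in B$, with $\beta$ of infinite order. The system
\begin{equation}
\label{E:progression}
[U,a]=1,\qquad U^{-1}(\beta*U)=a^{-1}(\gamma*a)
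\end{equation}
has a solution $U\in A\wr B$ if and only if $\gamma=\beta^q$ for some $q\in\mathbb{Z}$. The solution is then unique and lies in $N$. If $q\ge0$, it equals $a$ at $\beta^j$ for $0\le j<q$. If $q<0$, it equals $a^{-1}$ at $\beta^j$ for $q\le j<0$. In both cases it is trivial elsewhere.
\end{lemma}
\begin{proof}
The first equation forces $U\in N$. The second determines $U(x)$ from $U(\beta^{-1}x)$, and the two are equal unless $\gamma\ne1$ and $x\in\{1,\gamma\}$. On each coset $\langle\beta\rangle x$, the function $U$ is trivial far out in both directions. So it cannot change value exactly once along a coset, and $\gamma\in\langle\beta\rangle$. Solving the recurrence gives the stated function, which satisfies both equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Fix $a,b\in A$ with $[a,b]\ne1$. If $f\gamma$ commutes with $t$, then $f$ is invariant under translation by $t$, so $f=1$. Combining the equation $[X,t]=1$ with \eqref{E:progression} for $\beta=t$ and $\gamma=X$, we see that $\langle t\rangle$ is Diophantine. Represent $x\in\mathbb{Z}$ by $t^x$. Addition is then the group law.

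Given $x,y\in\mathbb{Z}$, put $j=3x+1$ and $n=9y+9x+2$. Neither $j$ nor $j+1$ is zero, and $t^j$, $t^{j+1}$, $t^n$ are words in $t^x,t^y,t$. Impose \eqref{E:progression} on an unknown $U$ with the data $(a,t^j,t^n)$, and on an unknown $V$ with the data $(b,t^{j+1},t^n)$. Add the equation
\begin{equation}
\label{E:meet}
[U,V]=[a,b].
\end{equation}
By Lemma \ref{L:progression}, $U$ and $V$ exist exactly when $j$ and $j+1$ divide $n$. Equation \eqref{E:meet} holds at $1\in B$ exactly when $n/j>0$. In that case, it holds at all other points exactly when no common multiple of $j$ and $j+1$ lies strictly between $0$ and $n$.

So the system is solvable if and only if either $j>0$ and $n=j(j+1)$, or $j<0$ and $n=-j(j+1)$. Since $j(j+1)=9x^2+9x+2$ and $n\equiv2\pmod3$, the second alternative is impossible. The system therefore defines the relation
\[
x\ge0\quad\text{and}\quad y=x^2.
\]
Hence $\mathbb{N}$ is Diophantine. So is multiplication on $\mathbb{N}$, by the identity $2xy=(x+y)^2-x^2-y^2$, and so is multiplication on $\mathbb{Z}$, by writing integers as differences of natural numbers. Every polynomial equation over $\mathbb{Z}$ thus translates effectively into a system over $A\wr B$ with constants $a,b,t$. Both assertions follow from the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, which states that every recursively enumerable subset of $\mathbb{Z}^k$ is a projection of the set of integer zeros of a polynomial with integer coefficients.
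\end{proof}

\begin{remark}
The cases $A=\mathbb{Z}/6\mathbb{Z}$ and $A=S_3$ of Theorem \ref{T:dichotomy} have opposite answers. Yet the Cayley graph of $A\wr\mathbb{Z}$ for the generating set $A\cup\{t\}$ depends only on $|A|$. So decidability of systems in one unknown is not determined by the Cayley graph, even among solvable groups.
\end{remark}

\end{document}
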